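\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\M{\mathcal{M}}
\def\vp{\varpi}
\def\ov{\overline}
\def\lra{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\JL}{JL}

\begin{document}
\title[Cohomology of $p$-adically uniformized Shimura varieties]{On the Euler characteristic of the $\ell$-adic cohomology of $p$-adically uniformized Shimura varieties}
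\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X. Shen's description of the $\ell$-adic cohomology of the unitary Shimura varieties uniformized by products of Drinfeld spaces. The alternating sum of this cohomology depends only on the class of the cohomology of the Drinfeld tower modulo parabolically induced representations. As a result, neither test functions nor the theorems of Boyer and Dat are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Our purpose is to simplify the proof of the main theorem of \cite{Sh}. That theorem concerns the unitary Shimura varieties which are uniformized at $p$ by a product of Drinfeld spaces. It expresses their cohomology through the local Langlands correspondence, as predicted by Langlands and Kottwitz.

Let $(Sh_K)_{K\subset G(\A_f)}$ be such a tower over its local reflex field $E$, uniformized by $r$ Drinfeld spaces of dimension $n-1$. The data are those of \cite{Sh} and are recalled in section 2. For a prime $\ell\neq p$ and an irreducible algebraic representation $\xi$ of $G$ over $\ov\Q_\ell$, put
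\[H^q_\xi=\varinjlim_K H^q(Sh_K\times\ov\Q_p,\mathcal L_\xi),\qquad H_\xi=\sum_q(-1)^qH^q_\xi.\]
Write $\varphi_{\pi_p}$ for the Langlands parameter of an irreducible representation $\pi_p$ of $G(\Q_p)$, and $r_{-\mu}$ for the representation of ${}^L(G_E)$ given by the Shimura datum.

\begin{theorem}\label{T:main}
As virtual representations of $G(\A_f)\times W_E$,
\[H_\xi=\sum_{\pi_f}a(\pi_f)\,\pi_f\otimes(r_{-\mu}\circ\varphi_{\pi_p}|_{W_E})|-|^{r(1-n)/2}.\]
The sum is over the irreducible admissible representations of $G(\A_f)$, and $a(\pi_f)$ is Kottwitz's multiplicity \textup{(\cite{Ko} p.~657)}.
\end{theorem}

Theorem 1.1 of \cite{Sh} is the restriction of this identity to $G(\Z_p)\times G(\A_f^p)\times W_E$.

We know of three earlier proofs. Shen treats the case $r=1$ by uniformization, following Harris \cite{H}, Fargues \cite{F1} and Dat \cite{Da2}. He uses Boyer's determination of each cohomology group of the Lubin-Tate tower \cite{Bo}, the Faltings-Fargues isomorphism, Dat's computation of the extensions between elliptic representations, and the list of the unitary ones. He then reaches general $r$ by counting points with Scholze's test functions. Mieda \cite{M1} observed that this last step can be replaced by the K\"unneth formula and Dat's theorem on the cohomology complex of the Drinfeld tower \cite{Da2}, which in turn rests on \cite{Bo}. His is the simplest of the three proofs, and it too gives the action of all of $G(\A_f)$. Finally, Chi and Haines \cite{CH} extended Shen's theorem to arbitrary signatures and arbitrary inner forms of $GL_n$ at $p$. They use test functions, base change for unitary groups and a comparison of trace formulas.

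The results of Boyer and Dat describe individual degrees, whereas theorem \ref{T:main} is about an alternating sum. We show that they can be left out altogether. The argument has three steps.
\begin{enumerate}
\item Let $J$ be the product of general linear groups acting on the Drinfeld spaces. By inclusion-exclusion over the building, $H_\xi$ is obtained from the cohomology of the Drinfeld towers by applying a function $e$ which is additive on \emph{finitely generated} representations of $J$.
\item A properly induced representation is the cokernel of an injective endomorphism of a finitely generated representation. So $e$ vanishes on it.
\item Modulo induced representations, the alternating sum computed by Harris and Taylor collapses to a single tensor product, whose Galois factor is the one in the theorem.
\end{enumerate}
This proves the identity with unknown integers in place of $a(\pi_f)$, and counting dimensions identifies them. We never compute an Ext group or a nonzero value of $e$. Nor do we need to know which representations of $J$ occur in automorphic forms. All values of $r$ are treated at once.

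Besides uniformization, the deep results that we quote are theorem VII.1.5 of \cite{HT} and the Faltings-Fargues isomorphism. Both are already among the foundations of \cite{Bo} and \cite{Da2}, and hence of the proofs of Shen and Mieda. The method says nothing about individual degrees or about monodromy, for which one still needs \cite{Da2} and \cite{M1}.

Each step has antecedents, and our contribution is the remark that together they suffice. Step (1) is a covariant form, for Euler characteristics, of the Hochschild-Serre spectral sequence of \cite{H} and \cite{F1}. Coverings indexed by the building go back to \cite{SS1}, and are used in a similar way in \cite{M3}. Step (2) is a variant of the well-known vanishing of the Euler-Poincar\'e pairing on induced representations, cf.\ \cite{SS2} III.4, and \cite{P} section 2 for an argument of the same kind. The class in step (3) was studied without its Weil group action in \cite{M2}.

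Section 2 recalls the uniformization and fixes the normalizations. In section 3 we define $e$ and prove the vanishing. Section 4 expresses $H_\xi$ in terms of $e$. Section 5 computes the cohomology of the Drinfeld tower modulo induced representations. In section 6 we prove the theorem and recover the formula for the semisimple zeta function.

\section{The Shimura varieties and their uniformization}
Representations have coefficients in $\ov\Q_\ell$, which we identify with $\C$. Virtual admissible representations may be infinite sums, as in \cite{HT} I.2. Weil groups are treated as abstract groups, and their representations matter only up to semisimplification. Class field theory sends geometric Frobenius elements to uniformizers, so that $|-|$ is the character $\ov\Q_\ell(1)$. We write $\rec$ for the local Langlands correspondence of \cite{HT}, and $\JL$ for the Jacquet-Langlands map from a division algebra to $GL_n$.

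Let $F$ be the compositum of a totally real field $F^+$ and an imaginary quadratic field in which $p=uu^c$ splits. Let $\vp_1,\dots,\vp_s$ be the places of $F$ above $u$, and fix $1\le r\le s$. Let $B$ be a central division algebra of dimension $n^2$ over $F$ with a positive involution of the second kind, split at the places which are not split over $F^+$. Put $F_i=F_{\vp_i}$ and $D_i=B_{\vp_i}$. We assume that $D_i$ has invariant $1/n$ for $i\le r$, and impose nothing on $D_i$ for $i>r$.

Let $G/\Q$ be the group of similitudes of a skew-hermitian form on the $B$-module $B$. Its signature is $(1,n-1)$ at $r$ real places, which induce the places below $\vp_1,\dots,\vp_r$ under a fixed isomorphism $\ov\Q_p\simeq\C$, and $(0,n)$ at the others. The Shimura datum is that of \cite{RZ} 6.37--6.40. The varieties $Sh_K$ are projective of dimension $d=r(n-1)$ over $E=F_1\cdots F_r$. For the abelian varieties $A$ that they parametrize, $A[\vp_i^\infty]$ is a special formal $O_{D_i}$-module if $i\le r$, and is \'etale if $i>r$.

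Put $\Delta_i=(D_i^{op})^\times$; this is the group denoted by $D_i^\times$ in \cite{Sh}. Then $G(\Q_p)=\prod_{i=1}^s\Delta_i\times\Q_p^\times$, the last coordinate being the similitude factor. We write
\[G(\A_f)=\Delta\times G',\qquad \Delta=\prod_{i\le r}\Delta_i,\qquad G'=\prod_{i>r}\Delta_i\times\Q_p^\times\times G(\A_f^p).\]
Let $\Art:W_E\subset W_{\Q_p}\to\Q_p^\times$ be the reciprocity map. The representation $r_{-\mu}$ is the tensor product of $r$ dual standard representations and the inverse character of the last factor. Explicitly, for $\pi_p=\rho_1\otimes\cdots\otimes\rho_s\otimes\chi$,
\begin{equation}\label{E:rmu}
r_{-\mu}\circ\varphi_{\pi_p}|_{W_E}=(\chi^{-1}\circ\Art)\otimes\bigotimes_{i\le r}\rec(\JL(\rho_i))^\vee|_{W_E}.
\end{equation}
It has dimension $n^r$. The only property of $a(\pi_f)$ that we use concerns the Betti cohomology. By Matsushima's formula and \cite{Ko} lemma 4.2,
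\begin{equation}\label{E:a}
H_\xi=\sum_{\pi_f}n^ra(\pi_f)\,\pi_f\qquad\text{as virtual representations of }G(\A_f).
\end{equation}

Let $J=\prod_{i\le r}GL_n(F_i)$, and let $Z=\prod_{i\le r}F_i^\times$ be the common center of $J$ and $\Delta$. Let $\Delta(0)$ be the maximal compact subgroup of $\Delta$, and $\Delta(m)$, $m\geq1$, its principal congruence subgroups. Let $\M_m$ be the product of the Drinfeld moduli spaces of level $m$ attached to $D_1,\dots,D_r$, and let $\Omega$ be the product of the corresponding Drinfeld upper half spaces. We regard both as Berkovich spaces over $\C_p$. They have the following properties, cf.\ \cite{Dr} and \cite{RZ} theorem 3.72.
\begin{itemize}
\item There are commuting actions on $\M_m$ of $J$ (by quasi-isogenies), of $\Delta/\Delta(m)$ (by Hecke operators) and of $W_E$ (by the Weil descent datum). For $z\in Z$, the element $(z,z)\in J\times\Delta$ acts trivially when all the actions are written on the left.
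\item There is an equivariant finite \'etale map $\M_m\to\Omega\times\Z^r$, whose second component is the height. On $\Omega$ the groups $J$ and $W_E$ act naturally and $\Delta$ acts trivially. On $\Z^r$ all three act by translations. For $J$ and $\Delta$ these are given, up to sign, by the valuations of the determinants and of the reduced norms.
\end{itemize}

\begin{theorem}[\cite{RZ} 6.36, 6.50, 6.51; see also \cite{Va}]\label{T:unif}
There is an inner form $I$ of $G$ such that $I(\A_f)=J\times G'$, with $I(\Q)$ discrete and cocompact in $I(\A_f)$, and for small compact open subgroups $K'\subset G'$ there are isomorphisms
\[(Sh_{\Delta(m)K'}\times\C_p)^{an}\simeq I(\Q)\backslash(\M_m\times G'/K')\]
compatible with the action of $G(\A_f)$ on the towers. An element $\tau\in W_E$ acts on the right hand side by $(x,g)\mapsto(\tau x,\,g\Art(\tau))$.
\end{theorem}

The last formula spells out the descent datum of loc.\ cit. Indeed, the Rapoport-Zink tower is the product of the Drinfeld towers, of the towers of the \'etale factors, on which $W_E$ acts trivially, and of the tower of $\mu_{p^\infty}$, which records the polarization. Suppose that $\tau$ induces $x\mapsto x^{p^k}$ on $\ov\F_p$. On the last tower it multiplies the level structure by the $p$-adic cyclotomic character $\epsilon(\tau)$ and the quasi-isogeny by $p^k$. So it acts by $p^{-k}\epsilon(\tau)=\Art(\tau)$.

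By the construction of $\mathcal L_\xi$, its pullback to $\M_m\times G'/K'$ is the constant sheaf $\xi$. The group $I(\Q)$ acts on the fiber through $I(\Q_\ell)=G(\Q_\ell)$, and the Hecke operators act trivially on it.

We use the standard properties of the compactly supported $\ell$-adic cohomology of smooth Berkovich spaces, cf.\ \cite{Be}, \cite{F1} chapter 4 and \cite{Da1} appendix B. It takes disjoint unions to direct sums, satisfies the K\"unneth formula, has a Mayer-Vietoris spectral sequence for finite open coverings, and agrees with algebraic \'etale cohomology on projective varieties. It is finite dimensional for an open set which is the difference of two compact analytic domains. An open subgroup of $J$ which preserves an open subset of $\M_m$ acts smoothly on its cohomology.

\section{An Euler characteristic}
For a smooth representation $V$ of $J$, consider the space of coinvariants
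\[T(V)=\bigl(V\otimes C_c^\infty(G')\otimes\xi\bigr)_{I(\Q)}.\]
Here $I(\Q)$ acts diagonally, by left translation on $C_c^\infty(G')$. Right translation makes $T(V)$ a smooth representation of $G'$, and the functor $T$ is right exact.

If $V$ is finitely generated, then $T(V)$ is admissible. It suffices to check this for $V=C_c(J/C)$ with $C$ compact open. In that case $T(V)^{K'}=(C_c(I(\A_f)/CK')\otimes\xi)_{I(\Q)}$, which has finite dimension because $I(\Q)$ is cocompact.

Fix a smooth character $\omega$ of $Z$, and let $\Rep_\omega(J)$ be the category of smooth representations with central character $\omega$. We need the following general facts on reductive $p$-adic groups.
\begin{itemize}
\item Finite generation is preserved by parabolic induction and by passage to subrepresentations. A finitely generated admissible representation has finite length (\cite{BD} 3.11, 3.12).
\item A finitely generated object of $\Rep_\omega(J)$ has finite projective dimension (\cite{SS2} II.3).
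\end{itemize}
Thus a finitely generated $V\in\Rep_\omega(J)$ has a finite resolution by finitely generated projective objects. Let $T_i$ be the left derived functors of $T$ on $\Rep_\omega(J)$. Then the $T_i(V)$ are admissible, and almost all of them vanish. If $V$ carries an action of $W_E$ commuting with $J$, so does each $T_i(V)$, and we get a virtual representation
\[e(V)=\sum_i(-1)^iT_i(V)\]
of $G'\times W_E$. When no action of $W_E$ is specified we take the trivial one. The function $e$ is additive in $J\times W_E$-equivariant short exact sequences. We have $e(V)=T(V)$ if $V$ is projective in $\Rep_\omega(J)$, and $e(V\otimes\sigma)=e(V)\otimes\sigma$ for a finite dimensional representation $\sigma$ of $W_E$.

\begin{lemma}\label{L:vanish}
Let $P=MN$ be a proper parabolic subgroup of $J$, and let $\theta$ be an irreducible smooth representation of $M$ on which $Z$ acts by $\omega$. Then $e(\Ind_P^J\theta)=0$.
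\end{lemma}
\begin{proof}
Write the modulus character of $P$ as $p^{v}$. The homomorphism $v:M\to\Z$ is trivial on $Z$. Since $P$ is proper, there is a central element $z\in M$ with $k=v(z)>0$. Let $\Theta=\theta\otimes\ov\Q_\ell[t,t^{-1}]$, with $g\in M$ acting by $\theta(g)\otimes t^{v(g)}$. Then $Z$ acts on $\Theta$ by $\omega$, and $z$ acts by a nonzero multiple of $t^k$. Hence $\Theta$ is generated by $x,xt,\dots,xt^{k-1}$ for any nonzero $x\in\theta$. Therefore
\[0\lra\Ind_P^J\Theta\xrightarrow{\ t-1\ }\Ind_P^J\Theta\lra\Ind_P^J\theta\lra0\]
is an exact sequence of finitely generated objects of $\Rep_\omega(J)$. Now use the additivity of $e$.
\end{proof}

\section{The cohomology of Shimura varieties I}
Fix an irreducible smooth representation $\rho=\rho_1\otimes\cdots\otimes\rho_r$ of $\Delta$. It has finite dimension and is trivial on some $\Delta(m)$, which we also fix. Let $\omega$ be the inverse of its central character. For a representation $H$ of $\Delta$ put
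\[H[\rho]=(H\otimes\rho^\vee)_\Delta.\]
On semisimple representations this functor is exact and gives the multiplicity space of $\rho$.

Consider the barycentric subdivision of the product of the buildings of the groups $PGL_n(F_i)$, $i\le r$. Each vertex is the barycenter of a facet, whose dimension we call the type of the vertex. Types lie in $\{0,\dots,d\}$ and are preserved by $J$, and the vertices of a simplex have distinct types. Drinfeld's map from $\Omega$ to the building is continuous, $J$-equivariant and $W_E$-invariant, and the inverse image of a finite subcomplex is a compact analytic domain.

Let $U_k\subset\M_m$ be the inverse image of the union of the open stars of the vertices of type $k$. The open sets $U_0,\dots,U_d$ cover $\M_m$ and are stable under $J\times\Delta\times W_E$. For a nonempty $S\subset\{0,\dots,d\}$ we have
\begin{equation}\label{E:pieces}
U_S:=\bigcap_{k\in S}U_k=\coprod_{(\alpha,\nu)}U_{\alpha,\nu}.
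\end{equation}
Here $\alpha$ runs over the simplices whose set of types is $S$, $\nu$ runs over $\Z^r$, and $U_{\alpha,\nu}$ is the part of height $\nu$ above the open star of $\alpha$.

\begin{lemma}\label{L:local}
The representations $H_c^q(U_S)[\rho]$ and $H^q_c(\M_m)[\rho]$ are finitely generated objects of $\Rep_\omega(J)$, and
\[\sum_q(-1)^qe\bigl(H_c^q(\M_m)[\rho]\bigr)=\sum_{S,q}(-1)^{|S|-1+q}\,T\bigl(H_c^q(U_S)[\rho]\bigr).\]
\end{lemma}
\begin{proof}
The central character is $\omega$ because the elements $(z,z)$ act trivially. An open star is the difference of two finite subcomplexes, so $H_c^q(U_{\alpha,\nu})$ has finite dimension. The group $J$ permutes the pairs $(\alpha,\nu)$ with finitely many orbits and with compact open stabilizers. By \eqref{E:pieces}, $H=H_c^q(U_S)$ is a finite sum of representations compactly induced from finite dimensional smooth representations of compact open subgroups. So it is a finitely generated projective smooth representation of $J$, and $H[\rho]$ is finitely generated. For $V\in\Rep_\omega(J)$ we have
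\[\Hom_J(H[\rho],V)=\Hom_J(H\otimes\rho^\vee,V)^\Delta,\]
where $\Delta$ acts through the finite group $\Delta/Z\Delta(m)$. This is exact in $V$. Hence $H[\rho]$ is projective in $\Rep_\omega(J)$, and $e(H[\rho])=T(H[\rho])$.

Now take the Mayer-Vietoris spectral sequence
\[E_1^{1-k,q}=\bigoplus_{|S|=k}H_c^q(U_S)\Longrightarrow H_c^{q+1-k}(\M_m).\]
It is graded by the height, and $\Delta/\Delta(0)$ permutes the heights simply transitively. For such a graded module $H=\bigoplus_\nu H_\nu$ one has $H[\rho]=(H_0\otimes\rho^\vee)_{\Delta(0)}$, which is exact in $H$. So we may apply $[\rho]$ to the spectral sequence. It follows that $H_c^q(\M_m)[\rho]$ is finitely generated, and the additivity of $e$ gives the formula.
\end{proof}

Let $H_\xi^\natural$ be $H_\xi$ with the action of $W_E$ induced by $(x,g)\mapsto(\tau x,g)$. By theorem \ref{T:unif}, the true action of $\tau$ on cohomology is this one composed with the central Hecke operator $\Art(\tau)^{-1}$. The inverse appears because $\tau$ acts by pullback along $\tau^{-1}$, while a Hecke operator acts by pullback along right translation.

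\begin{proposition}\label{P:global}
The group $\Delta$ acts semisimply on each $H_\xi^q$, and as virtual representations of $G'\times W_E$,
\[H_\xi^\natural[\rho]=\sum_q(-1)^qe\bigl(H_c^q(\M_m)[\rho]\bigr).\]
\end{proposition}
\begin{proof}
Take $K'$ so small that its image in $G(\Q_\ell)$ is torsion free. The stabilizer in $I(\Q)$ of a triple $(\alpha,\nu,gK')$ is discrete and compact, hence finite. It embeds in a conjugate of that image, so it is trivial. Thus $I(\Q)$ freely permutes the pieces $U_{\alpha,\nu}\times\{gK'\}$, and the open subset
\[X_{S,K'}=I(\Q)\backslash(U_S\times G'/K')\]
of the Shimura variety is the disjoint union of one piece from each orbit. Pushforward therefore gives a canonical isomorphism
\[\bigl(H_c^q(U_S)\otimes C_c(G'/K')\otimes\xi\bigr)_{I(\Q)}\simeq H_c^q(X_{S,K'},\mathcal L_\xi).\]
The $X_{\{k\},K'}$ cover the Shimura variety, and their intersections are the $X_{S,K'}$. In the limit over $K'$, the Mayer-Vietoris spectral sequences of these coverings become
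\[E_1^{1-k,q}=\bigoplus_{|S|=k}T\bigl(H_c^q(U_S)\bigr)\Longrightarrow\bigl(H_\xi^{q+1-k}\bigr)^{\Delta(m)}.\]
This is equivariant for $\Delta\times G'\times W_E$, with the modified action of $W_E$ on the abutment.

The action of $\Delta$ on all these terms is semisimple. To see this, work at level $K'$ and let $Z_G$ be the center of $G$. By finiteness of class numbers, a subgroup of finite index in $Z$ lies in $Z_G(\Q)\Delta(m)K'$. The group $Z_G(\Q)$ acts trivially on the Shimura variety and by scalars on $\mathcal L_\xi$. So a subgroup of finite index in $\Delta$ acts by scalars, which implies semisimplicity.

We may therefore apply $[\rho]$ to the spectral sequence. We have $T(H)[\rho]=T(H[\rho])$, since both are coinvariants under $I(\Q)\times\Delta$. Taking alternating sums, we find that $H_\xi^\natural[\rho]$ is the right hand side of the formula in lemma \ref{L:local}.
\end{proof}

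\section{The Drinfeld tower modulo induced representations}
In this section we work with a single factor, and write $L=F_i$ and $D=D_i$ for some $i\le r$. Let $H^q_{Dr}$ and $H^q_{LT}$ be the compactly supported cohomology groups of the Drinfeld and Lubin-Tate towers of dimension $n-1$ over $\C_p$, in the limit over all levels. On the Lubin-Tate tower, $GL_n(L)$ acts by Hecke operators and $D^\times$ by quasi-isogenies.

\begin{theorem}[Faltings \cite{Fa}, Fargues \cite{F2}]\label{T:FF}
There is a $W_L$-equivariant isomorphism $H^q_{Dr}\simeq H^q_{LT}$, under which $(g,\delta)\in GL_n(L)\times(D^{op})^\times$ corresponds to $({}^tg^{-1},\delta^{-1})\in GL_n(L)\times D^\times$.
\end{theorem}

Let $\Psi^q$ be the limit of the cohomology groups, without supports, of the height zero parts of the Lubin-Tate spaces. These are the vanishing cycles of \cite{HT} II.2. The stabilizer of height zero in $GL_n(L)\times D^\times\times W_L$ acts on $\Psi^q$, and its quotient by $O_D^\times$ is $GL_n(L)\times W_L$. For an irreducible representation $\lambda$ of $D^\times$, we thus get an admissible representation $\Psi^q(\lambda)=\Hom_{O_D^\times}(\lambda,\Psi^q)$ of $GL_n(L)\times W_L$. Poincar\'e duality at each finite level (cf.\ \cite{St} 2.5) gives
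\begin{equation}\label{E:PD}
H_{LT}^q[\lambda]\simeq\Psi^{2n-2-q}(\lambda^\vee)^\vee\otimes|-|^{1-n},
\end{equation}
where the twist is on the action of $W_L$.

For a supercuspidal representation $\pi$ of $GL_g(L)$, put $\pi(j)=\pi\otimes|\det|^j$. Let $\mathrm{Sp}_k(\pi)$ be the essentially square integrable subquotient of the normalized induction $\pi\times\pi(1)\times\cdots\times\pi(k-1)$, and let $\boxplus$ denote the Langlands sum.

\begin{theorem}[\cite{HT} theorem VII.1.5]\label{T:HT}
Write $\JL(\lambda)=\mathrm{Sp}_k(\pi)$, with $n=gk$, and put $Q_j=\mathrm{Sp}_j(\pi)\boxplus\pi(j)\boxplus\cdots\boxplus\pi(k-1)$ for $1\le j\le k$. As virtual representations of $GL_n(L)\times W_L$,
\[\sum_q(-1)^{n-1-q}\Psi^q(\lambda^\vee)=\sum_{j=1}^k(-1)^{k-j}Q_j\otimes\rec(\pi(j-1))^\vee|-|^{(1-n)/2}.\]
\end{theorem}

We have rewritten the Galois factors of loc.\ cit.\ by means of the relation $r_\ell(\pi)=\rec(\pi)^\vee|-|^{(1-g)/2}$.

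For virtual representations of finite length, we write $\equiv$ for congruence modulo the integral span of the $(\Ind_P\theta)\otimes\sigma$. Here $P$ is a proper parabolic subgroup, $\theta$ is an irreducible representation of its Levi quotient, and $\sigma$ is a finite dimensional representation of the Weil group. This relation is preserved by contragredients and by $g\mapsto{}^tg^{-1}$.

\begin{proposition}\label{P:local}
For an irreducible smooth representation $\rho$ of $(D^{op})^\times$, each $H^q_{Dr}[\rho]$ has finite length over $GL_n(L)$, and
\[\sum_q(-1)^qH^q_{Dr}[\rho]\equiv(-1)^{n-1}\JL(\rho)^\vee\otimes\rec(\JL(\rho))^\vee|-|^{(1-n)/2}.\]
\end{proposition}
\begin{proof}
Define a representation of $D^\times$ by $\lambda(\delta)=\rho(\delta^{-1})$, and put $\Pi=\JL(\lambda)$. Comparing characters gives $\Pi=\JL(\rho)^\vee$. By theorem \ref{T:FF}, $H^q_{Dr}[\rho]$ is $H^q_{LT}[\lambda]$ twisted by $g\mapsto{}^tg^{-1}$. It is admissible by \eqref{E:PD}. It is finitely generated by the proof of lemma \ref{L:local}, applied to one factor. So it has finite length.

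Write $\Pi=\mathrm{Sp}_k(\pi)$. By \cite{Z} section 2 (cf.\ \cite{HT} I.3), for $1\le j<k$ the induced representation
\[\mathrm{Sp}_j(\pi)\times\bigl(\pi(j)\boxplus\cdots\boxplus\pi(k-1)\bigr)\]
has length two, with constituents $Q_j$ and $Q_{j+1}$. Hence $(-1)^{k-j}Q_j\equiv Q_k=\Pi$. The semisimplification of $\rec(\Pi)$ is $\sum_{j=1}^k\rec(\pi(j-1))$, so theorem \ref{T:HT} becomes
\[\sum_q(-1)^q\Psi^q(\lambda^\vee)\equiv(-1)^{n-1}\Pi\otimes\rec(\Pi)^\vee|-|^{(1-n)/2}.\]
By \eqref{E:PD},
\[\sum_q(-1)^qH^q_{LT}[\lambda]\equiv(-1)^{n-1}\Pi^\vee\otimes\rec(\Pi)|-|^{(1-n)/2}.\]
The twist by $g\mapsto{}^tg^{-1}$ turns $\Pi^\vee$ into $\Pi$, which gives the result.
\end{proof}

\section{The cohomology of Shimura varieties II}
\begin{proof}[Proof of theorem \ref{T:main}]
Let $\rho$, $m$ and $\omega$ be as in section 4, and put
\[\Pi_\rho=\bigotimes_{i\le r}\JL(\rho_i)^\vee\in\Rep_\omega(J),\qquad\sigma_\rho=\Bigl(\bigotimes_{i\le r}\rec(\JL(\rho_i))^\vee|_{W_E}\Bigr)|-|^{r(1-n)/2}.\]
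An exterior tensor product with one properly induced factor is properly induced as a representation of $J$. So the K\"unneth formula and proposition \ref{P:local} give
\[\sum_q(-1)^qH_c^q(\M_m)[\rho]\equiv(-1)^d\,\Pi_\rho\otimes\sigma_\rho\]
as virtual representations of $J\times W_E$. Both sides have central character $\omega$, so we may discard from their difference the induced terms with any other central character. Now apply $e$. By lemma \ref{L:vanish} and proposition \ref{P:global},
\[H_\xi^\natural[\rho]=(-1)^d\,e(\Pi_\rho)\otimes\sigma_\rho.\]

The group $W_E$ acts trivially on $e(\Pi_\rho)$. Thus $(-1)^de(\Pi_\rho)=\sum_{\pi'}b(\rho\otimes\pi')\,\pi'$ for some integers $b(\rho\otimes\pi')$, where $\pi'$ runs over the irreducible admissible representations of $G'$. Sum over $\rho$ and restore the true action of $W_E$. This twists the term of $\pi_f=\rho\otimes\pi'$ by $\chi^{-1}\circ\Art$, where $\chi$ is the component of $\pi'$ on $\Q_p^\times$. By \eqref{E:rmu} we obtain
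\[H_\xi=\sum_{\pi_f}b(\pi_f)\,\pi_f\otimes(r_{-\mu}\circ\varphi_{\pi_p}|_{W_E})|-|^{r(1-n)/2}.\]
Finally, forget the action of $W_E$ and compare with \eqref{E:a}. We get $n^rb(\pi_f)=n^ra(\pi_f)$, so $b(\pi_f)=a(\pi_f)$.
\end{proof}

The theorem also gives back corollary 1.2 of \cite{Sh}.

\begin{corollary}
For every sufficiently small compact open subgroup $K\subset G(\A_f)$, the semisimple local zeta function of $Sh_K$ over $E$ is
\[\zeta^{ss}(Sh_K,s)=\prod_{\pi_f}L^{ss}(s-r(n-1)/2,\pi_p,r_{-\mu})^{a(\pi_f)\dim\pi_f^K}.\]
\end{corollary}
\begin{proof}
Take $K$-invariants in theorem \ref{T:main}, with $\xi$ trivial. Semisimple $L$-factors are multiplicative in exact sequences, and twisting by $|-|^{-d/2}$ replaces $s$ by $s-d/2$.
\end{proof}

\end{document}
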